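# Sharp necessary density conditions for LCA groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen Landau's density conditions on a locally compact abelian group by a term that depends on the spectrum and on the condition number $\kappa$ of the sampling or interpolation problem. On every non-compact group, the resulting inequalities are strict for a generic spectrum. For weighted sampling and interpolation, the supremum over all spectra with negligible boundary of the factor by which Landau's bounds can be improved is exactly $(\sqrt\kappa+1)^2/(\sqrt\kappa-1)^2$.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be bounded and measurable. H. Landau [Lan] proved that the lower density of $\Lambda$ is at least $|\Omega|$ if the exponentials $e^{2\pi i\lambda\cdot\omega}$, $\lambda\in\Lambda$, form a frame for $L^2(\Omega)$, and that the upper density is at most $|\Omega|$ if they form a Riesz sequence. K. Gröchenig, G. Kutyniok, and K. Seip [GKS] established the same inequalities for locally compact abelian (LCA) groups; see also [RiS]. These inequalities ignore the *condition number* $\kappa$, the ratio of the two frame or Riesz bounds. We determine how much is gained by taking it into account.

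Throughout the paper,
$$r=r(\kappa)=\frac{\sqrt\kappa+1}{\sqrt\kappa-1}.$$
A special case of our results reads as follows. Given a non-compact LCA group, $\kappa>1$, and $\theta<1$, there is a compact spectrum $\Omega$ with these properties.

- **(S)** *Every frame of characters for $L^2(\Omega)$ with condition number at most $\kappa$ has lower density at least $r^{2\theta}|\Omega|$.*
- **(I)** *Every Riesz sequence of characters in $L^2(\Omega)$ with condition number at most $\kappa$ has upper density at most $r^{-2\theta}|\Omega|$.*

This remains true if the characters carry arbitrary weights, and in that form it fails for $\theta>1$. Thus a density within a factor $1\pm\delta$ of the critical one may cost a condition number of $(16-o(1))\delta^{-2}$. We also show that $O(\delta^{-2})$ suffices even without weights.

Two lines of earlier work are close to ours. The first answers the question in [GKS] of whether the critical density can be approached. E. Agora, J. Antezana, and C. Cabrelli [AAC] showed that it can. M. Bownik and J. T. van Velthoven [BV1], building on [NOU1] and on the sparsification theorem of J. Batson, D. Spielman, and N. Srivastava [BSS], obtained frames of density at most $(1+\delta)|\Omega|$ with $\kappa=O(\delta^{-6})$. Riesz sequences are treated in [BV2].

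The second line concerns attainment of the critical density. U. Enstad and van Velthoven [EV] proved that in $\mathbb R^d$ this requires a Riesz basis of exponentials. A set without such a basis was found by G. Kozma, S. Nitzan, and A. Olevskii [KNO], and J. Ortega-Cerdà [OC] and Z. Wan [Wan] showed that discs and triangles have none. X. Huang [Hua] deduced a positive redundancy gap for weighted polynomial sampling on balls. These obstructions are Euclidean and do not identify the size of the gap.

As in [KNO], we use that $\Lambda$ works equally well for all translates of $\Omega$. We consider spectra with many small parts that translations can move independently. The solution of a well-conditioned sampling or interpolation problem then depends analytically, in a suitable sense, on the positions of these parts. It can therefore be continued to an approximate solution for a spectrum with *more* parts, or with *fewer*. A comparison principle applied to the new spectrum gives the improved bound.

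## 2. Density theorems with a condition number

Let $G$ be an LCA group, written multiplicatively, with Haar measure $\mu_G$. We write $|E|$ for the dual Haar measure of $E\subset\widehat G$, and $e_x(\omega)=\langle\omega,x\rangle$. A *spectrum* is a Borel set $\Omega\subset\widehat G$ with $0<|\Omega|<\infty$. Plancherel's theorem says that
$$\int_G|\langle f,e_x\rangle|^2\,d\mu_G(x)=\|f\|^2,\qquad f\in L^2(\Omega).\tag{1}$$

The set $\Lambda\subset G$ is always uniformly discrete, and we identify it with its counting measure. Following [GKS], we write $\nu\preceq\tau$ for two measures if for each $\varepsilon>0$ there is a compact $K$ such that $(1-\varepsilon)\nu(L)\le\tau(LK)$ for all compact $L$. We set
$$\mathcal D^-(\Lambda)=\sup\{\alpha:\alpha\mu_G\preceq\Lambda\},\qquad \mathcal D^+(\Lambda)=\inf\{\alpha:\Lambda\preceq\alpha\mu_G\}.$$
On $\mathbb R^d$ these are the Beurling densities [GKS, Section 7].

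We call $\Lambda$ a set of *$\kappa$-sampling* for $\Omega$ if there are weights $w_\lambda>0$ such that $\{\sqrt{w_\lambda}\,e_\lambda\}$ is a frame for $L^2(\Omega)$ with bounds $1/\kappa$ and $1$. Sets of *$\kappa$-interpolation* are defined in the same way, with "Riesz sequence" in place of "frame". In both cases $w_\lambda\le1/|\Omega|$, and the same weights work for every translate of $\Omega$. For relatively compact $\Omega$, the sets of sampling and interpolation of [GKS] are those that have these properties for some $\kappa$ with constant weights.

**Definition.** Let $\beta\ge0$, $0<u<1$, and $\gamma>0$. Let $F$ be a set with $q$ elements, and put $n=\lfloor uq\rfloor$. A spectrum $\Omega$ is *$(\beta,u,q,\gamma)$-mobile* if there are disjoint relatively compact Borel sets $\Omega_*$ and $W$ with $u|W|\ge\beta|\Omega|$, Borel maps $\pi_1,\dots,\pi_n:W\to F$, and a set $Z$ with $|Z|\le\gamma|\Omega|$, such that for every $c\in F^n$ the set
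$$\Omega_c=\Omega_*\cup\{\omega\in W:\ \pi_j(\omega)=c_j\text{ for some }j\}\tag{2}$$
agrees outside $Z$ with a translate of $\Omega$.

Roughly, $\beta$ is the proportion of $\Omega$ that consists of movable parts. For example, let $F$ be a finite abelian group and $\widehat G=F^{\mathbb N}$. Then $\{\omega:\omega_j=0\text{ for some }j\le n\}$ is mobile with $\beta=1$ and $Z=\emptyset$. We put
$$\eta=\eta(\kappa,u)=\frac{\log(1/u)}{\log(1/u)+2\log(50r)},$$
which tends to $1$ as $u\to0$.

**Theorem 1.** *Let $\kappa>1$, $0<u<1$, $1<\sigma<r^{2\eta}$, and $\varepsilon>0$. There are $q_0$ and $\gamma_0>0$, depending only on these four numbers, such that the following holds for every LCA group and every $(\beta,u,q,\gamma)$-mobile spectrum $\Omega$ with $q\ge q_0$ and $\gamma\le\gamma_0$.*

- **(S)** *If $\Lambda$ is a set of $\kappa$-sampling for $\Omega$, then $\mathcal D^-(\Lambda)\ge\big(1+\beta e^{-\sigma u}(\sigma-1)-\varepsilon\big)|\Omega|$.*
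- **(I)** *If $\Lambda$ is a set of $\kappa$-interpolation for $\Omega$, then $\mathcal D^+(\Lambda)\le\big(1-\beta e^{-\sigma u}(1-\sigma^{-1})+\varepsilon\big)|\Omega|$.*

Every spectrum is $(0,u,q,\gamma)$-mobile for all $u,q,\gamma$: take $W=\emptyset$ and a large compact set $\Omega_*\subset\Omega$. So the case $\beta=0$ gives the main theorem of [GKS]. The next two theorems show that the additional term can be large, and that it is usually present.

**Theorem 2.** *Let $G$ be non-compact, let $\kappa_0>1$, and let $\theta:[\kappa_0,\infty)\to(0,1)$ decrease to $0$, however slowly. There is a compact spectrum $\Omega$ with $|\partial\Omega|=0$ such that the following holds for all $\kappa\ge\kappa_0$.*

- **(S)** *Every set of $\kappa$-sampling for $\Omega$ satisfies $\mathcal D^-(\Lambda)\ge r^{2\theta(\kappa)}|\Omega|$.*
- **(I)** *Every set of $\kappa$-interpolation for $\Omega$ satisfies $\mathcal D^+(\Lambda)\le r^{-2\theta(\kappa)}|\Omega|$.*

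Let $Y$ be $\widehat G$ or a compact subset of positive measure. The Borel subsets of $Y$ of finite measure, modulo null sets, form a complete metric space under $|\Omega\triangle\Omega'|$.

**Theorem 3.** *Let $G$ be non-compact. For all $\Omega$ in a residual subset of this space and all $\kappa>1$, there is $\delta>0$ such that $\mathcal D^-(\Lambda)\ge(1+\delta)|\Omega|$ for sets of $\kappa$-sampling and $\mathcal D^+(\Lambda)\le(1-\delta)|\Omega|$ for sets of $\kappa$-interpolation. In particular, $L^2(\Omega)$ has no Riesz basis of characters.*

The constant $r^2$ in Theorem 2 is the right one.

**Theorem 4.** *Let $G$ be non-compact, let $\Omega$ be any compact spectrum with $|\partial\Omega|=0$, and let $\kappa>1$ and $\varepsilon>0$.*

- **(S)** *There is a set of $\kappa$-sampling for $\Omega$ with $\mathcal D^\pm(\Lambda)\le(r^2+\varepsilon)|\Omega|$.*
- **(I)** *There is a set of $\kappa$-interpolation for $\Omega$ with $\mathcal D^\pm(\Lambda)\ge(r^{-2}-\varepsilon)|\Omega|$.*

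*Moreover, for $0<\delta<1$, the respective bounds $(1+\delta)|\Omega|$ and $(1-\delta)|\Omega|$ can be achieved with constant weights and $\kappa=O(\delta^{-2})$, where the implied constant is absolute.*

Combining Theorems 2 and 4, we find that on every non-compact LCA group
$$\sup_\Omega\ \inf_{\kappa\text{-sampling}}\frac{\mathcal D^-(\Lambda)}{|\Omega|}=\Big(\frac{\sqrt\kappa+1}{\sqrt\kappa-1}\Big)^2,\qquad \inf_\Omega\ \sup_{\kappa\text{-interpolation}}\frac{\mathcal D^+(\Lambda)}{|\Omega|}=\Big(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\Big)^2,$$
where $\Omega$ ranges over the compact spectra with $|\partial\Omega|=0$.

Sections 3 and 4 prepare for the proof of Theorem 1 in Section 5. Theorems 2 and 3 are proved in Section 6, and Theorem 4 in Section 7.

## 3. An approximate comparison principle

A family $(a_x)_{x\in G}$ in $\ell^2(\Lambda)$ is *localized* if it is bounded and, for each $\varepsilon>0$, there is a compact $K$ such that $\sum_{\lambda\notin xK}|a_x(\lambda)|^2<\varepsilon$ for all $x$. The first lemma is a form of the homogeneous approximation property; compare [GKS, Section 5].

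**Lemma 5.** *Let $E\subset\widehat G$ be a relatively compact Borel set, and let the weights $w_\lambda$ be bounded. Then the family $a_x(\lambda)=\sqrt{w_\lambda}\langle e_x,e_\lambda\rangle_{L^2(E)}$ is localized. If the Gram operator $X$ of $\{\sqrt{w_\lambda}e_\lambda\}$ in $L^2(E)$ is bounded, then every continuous function of $X$ maps localized families to localized families.*

*Proof.* Put $k(y)=\int_E\langle\omega,y\rangle\,d\omega$. Choose a symmetric compact neighborhood $U$ of the identity such that the sets $\lambda U$ are disjoint and $|\langle\omega,y\rangle-1|\le1/2$ on $E\times U$. The Fourier transform of $\varphi=1_U/\mu_G(U)$ has modulus at least $1/2$ on $E$. Hence $k=h*\varphi$ with $h\in L^2(G)$, and
$$|k(x\lambda^{-1})|^2\le\frac1{\mu_G(U)}\int_{x\lambda^{-1}U}|h|^2\,d\mu_G .$$
Summing over $\lambda$ proves the first assertion.

Up to a uniformly small error, the $x$-th member of a localized family is supported on $\Lambda\cap xK$, and this set has boundedly many points. By the first assertion, the $\lambda$-th column of $X$ is concentrated near $\lambda$, uniformly in $\lambda$. So $X$ preserves localized families. The same then holds for polynomials in $X$ and their norm limits. ∎

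The next lemma is a variant of the comparison principle of J. Ramanathan and T. Steger [RS]. We count dimensions by means of (1), as Nitzan and Olevskii do in [NO].

**Lemma 6.** *Let $\Omega'$ be a random relatively compact Borel set that takes finitely many values.*

- **(S)** *Suppose that there is a compact $K$ such that $\mathbb E\operatorname{dist}^2_{L^2(\Omega')}\big(e_x,\operatorname{span}\{e_\lambda:\lambda\in\Lambda\cap xK\}\big)\le\delta$ for all $x$. Then $\mathcal D^-(\Lambda)\ge\mathbb E|\Omega'|-\delta$.*
- **(I)** *Let the weights be bounded, and let $b>0$ and $\delta<1$. Suppose that for every compact $L$ the Gram matrix of $\{\sqrt{w_\lambda}e_\lambda:\lambda\in\Lambda\cap L\}$ in $L^2(\Omega')$ has on average at least $(1-\delta)\operatorname{card}(\Lambda\cap L)$ eigenvalues in $[b,\infty)$. Then $\mathcal D^+(\Lambda)\le\mathbb E|\Omega'|/(1-\delta)$.*

*Proof.* (S) Let $L$ be compact, and let $P$ be the orthogonal projection of $L^2(\Omega')$ onto the span of the $e_\lambda$ with $\lambda\in\Lambda\cap LK$. By (1),
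$$\operatorname{card}(\Lambda\cap LK)\ge\mathbb E\operatorname{rank}P\ge\int_L\mathbb E\|Pe_x\|^2\,d\mu_G(x)\ge(\mathbb E|\Omega'|-\delta)\,\mu_G(L).$$

(I) Let $\phi_1,\dots,\phi_d\in L^2(\Omega')$ be orthonormal singular vectors belonging to the eigenvalues in $[b,\infty)$. The sum $\sum_i|\langle\phi_i,e_x\rangle|^2$ is at most $|\Omega'|$. It is also at most $b^{-1}\sum_{\lambda\in\Lambda\cap L}w_\lambda|k(x\lambda^{-1})|^2$, where $k\in L^2(G)$ is defined as above with $E=\Omega'$. Use the first bound on $LK$ and the second elsewhere. Then (1) gives
$$d\le|\Omega'|\,\mu_G(LK)+b^{-1}\sup_\lambda w_\lambda\,\operatorname{card}(\Lambda\cap L)\int_{G\setminus K}|k|^2\,d\mu_G.$$
Now take expectations and choose $K$ large. ∎

## 4. Functions of many independent variables

Let $F,u,q,n$ be as in the Definition, and put
$$p=1/q,\qquad R=u^{-1/2},$$
so that $np\le u$. We give $F^n$ the uniform probability measure. A function $f$ on $F^n$ with values in a Hilbert space has the orthogonal Hoeffding decomposition $f=\sum_{S\subset\{1,\dots,n\}}f_S$. Here $f_S$ depends only on the variables in $S$ and has mean zero in each of them. We write
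$$\Gamma_tf=\sum_St^{|S|}f_S,\qquad\|f\|_t=\|\Gamma_tf\|.$$
For $a\in F^n$, let $N_a$ be multiplication by $\prod_j1_{\{c_j\ne a_j\}}$, and let $Q_a=I-N_a$.

**Lemma 7.** *For $1\le t\le R$ we have $\|\Gamma_tN_a\Gamma_t^{-1}\|\le2$, and this remains true if some factors of the product are omitted. Moreover, $\|N_a\Gamma_RQ_a\Gamma_R^{-1}\|\le3\sqrt u$.*

*Proof.* In the $j$-th variable, split $L^2(F)$ into the plane spanned by $1$ and $1_{\{a_j\}}$ and its orthogonal complement. On the complement, $\Gamma_t$ is a scalar and multiplication by $1_{\{c_j\ne a_j\}}$ is the identity. On the plane, in a suitable orthonormal basis, $\Gamma_t=\operatorname{diag}(1,t)$ and this multiplication is the projection onto $(\sqrt{1-p},\sqrt p)$.

It therefore suffices to consider a tensor product of $m\le n$ such planes. There
$$\Gamma_tN_a\Gamma_t^{-1}=v_tv_{1/t}^*,\qquad v_t=(\sqrt{1-p},\,t\sqrt p)^{\otimes m}.$$
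The first claim follows from $\|v_t\|^2\le e^{t^2u}\le e$ and $\|v_{1/t}\|\le1$.

The operator in the second claim is $v_1(v_1-\langle v_R,v_1\rangle v_{1/R})^*$. It has norm at most $3\sqrt u$, because
$$1\le\langle v_R,v_1\rangle\le e^{Ru}\le1+2\sqrt u,\qquad\|v_1-v_{1/R}\|^2\le1-(1-p)^m\le u.\qquad∎$$

Let $\Omega_c$ be given by (2), put $V=\Omega_*\cup W$, and let $Q(c)$ be multiplication by $1_{\Omega_c}$ on $L^2(V)$. We regard $Q$ as an operator on $L^2(F^n\times V)$. For fixed $\omega\in W$ it acts as $Q_a$ with $a=(\pi_j(\omega))_j$, and for $\omega\in\Omega_*$ it is the identity. Lemma 7 gives
$$\|\Gamma_RQ\Gamma_R^{-1}\|\le3,\qquad\|(I-Q)\Gamma_RQ\Gamma_R^{-1}\|\le3\sqrt u.\tag{3}$$
From now on, $q$ is so large that
$$1-(1-p)^n\ge u/2.\tag{4}$$

The following estimate combines the Chebyshev method of Demko, Moss, and Smith [DMS] with conjugation by an exponential weight, as in Combes and Thomas [CT].

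**Lemma 8.** *Let $\mathcal H$ be a Hilbert space and $J:\mathcal H\to L^2(V)$ a bounded operator. Suppose that $X(c)=J^*Q(c)J$ has spectrum in $\{0\}\cup[1/\kappa,1]$ for every $c$. Then $\|J\|\le\sqrt2R$. If $1<t<r^\eta$ and $h(c)\in\operatorname{ran}X(c)$ for every $c$, then*
$$\|X^{-1}h\|_t\le M\|h\|_R.$$
*Here $X(c)$ is inverted on its range, and $M$ depends only on $\kappa,u,t$.*

*Proof.* Averaging $\|Q(c)J\xi\|^2\le\|\xi\|^2$ over $c$ and using (4) gives the bound for $\|J\|$. Write $J^*=J^*Q+J^*(I-Q)$. Since $\|J^*Q\|\le1$ and $J$ commutes with $\Gamma_R$, (3) yields
$$\|\Gamma_RX\Gamma_R^{-1}\|\le(3+3\sqrt u\,\|J\|)\,\|J\|\le11R.$$
It is essential for the sharp constant that this bound is linear in $R$.

Put $A=(1+\kappa^{-1}-2X)/(1-\kappa^{-1})$. Since $(1-\kappa^{-1})^{-1}\le r$, we have $\|\Gamma_RA\Gamma_R^{-1}\|\le24rR$. The recursion for the Chebyshev polynomials $T_k$ now gives
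$$\|T_k(A)h\|_R\le(50rR)^k\|h\|_R.$$
On the range of $X$, the spectrum of $A$ lies in $[-1,1]$, so that $\|T_k(A)h\|\le\|h\|\le\|h\|_R$.

Write $t=R^\alpha$. The assumption $t<r^\eta$ means precisely that $(50rR)^\alpha<r$; in particular, $\alpha<1$. By Hölder's inequality,
$$\|T_k(A)h\|_t\le(50rR)^{\alpha k}\|h\|_R.$$
Finally, the Fourier series of the Poisson kernel shows that, on the range of $X$,
$$X^{-1}=\sqrt\kappa\,\Big(I+2\sum_{k\ge1}r^{-k}T_k(A)\Big).$$
The lemma follows by summing a geometric series. ∎

We next change the number of parts. Let $\sigma>1$ with $\sigma p\le1$, and let $s$ be either $\sigma$ or $1/\sigma$. Let $y_{j,z}$ ($1\le j\le n$, $z\in F$) be independent random variables, equal to $1$ with probability $sp$ and to $0$ otherwise. Define linear maps $\Phi_j$ from $L^2(F)$ to random variables by
$$\Phi_j1=1,\qquad\Phi_j\varphi=\max(1,s^{-1})\sum_{z\in F}y_{j,z}\,\varphi(z)\quad\text{if }\varphi\text{ has mean zero},$$
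and let $\Phi=\Phi_1\otimes\dots\otimes\Phi_n$. For $\varphi$ of mean zero, $\mathbb E\,\Phi_j\varphi=0$ and $\mathbb E|\Phi_j\varphi|^2\le\sigma\|\varphi\|^2$. Hence the variables $\Phi f_S$ are orthogonal, and
$$\mathbb E|\Phi f_S|^2\le\sigma^{|S|}\|f_S\|^2.\tag{5}$$
We say that $a\in F^n$ is *covered* if $y_{j,a_j}=1$ for some $j$.

**Lemma 9.** *Let $\sqrt\sigma<t\le R$. There is $M=M(\sigma,t)$ such that the following holds for all scalar functions $f$ on $F^n$ and all $a\in F^n$.*

- **(S)** *If $s=\sigma$ and $Q_af=0$, then $\mathbb E\big[1_{\{a\text{ covered}\}}|\Phi f|^2\big]\le Mp\|f\|_t^2$.*
- **(I)** *If $s=1/\sigma$, then $\mathbb E\big[1_{\{a\text{ not covered}\}}|\Phi Q_af|^2\big]\le Mp\|f\|_t^2$.*

*Proof.* (S) Fix $j$, apply all $\Phi_i$ with $i\ne j$, and condition on the variables involved. What remains is a function $\varphi$ of $c_j$ with $\varphi(a_j)=0$. Let $\psi$ be $\varphi$ minus its mean. If $y_{j,a_j}=1$, then
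$$\Phi_j\varphi=\sum_{z\ne a_j}y_{j,z}\psi(z).$$
This sum is independent of $y_{j,a_j}$. Its mean is $-\sigma p\,\psi(a_j)$ and its variance is at most $\sigma p\sum_{z\ne a_j}|\psi(z)|^2$, so its second moment is at most $\sigma\|\psi\|^2$. By (5),
$$\mathbb E\big[y_{j,a_j}|\Phi f|^2\big]\le\sigma p\sum_{S\ni j}\sigma^{|S|}\|f_S\|^2.$$
Now sum over $j$ and use that $k\sigma^k=O(t^{2k})$.

(I) Let $f_j$ be the restriction of $f$ to $c_j=a_j$, viewed as a function of the other variables. Then
$$Q_af=\sum_j1_{\{c_j=a_j\}}\,g_j,\qquad g_j=f_j\prod_{i<j}1_{\{c_i\ne a_i\}}.$$
We have $\Phi_j1_{\{a_j\}}=\sigma y_{j,a_j}+\zeta_j$, where $\zeta_j=p(1-\sigma\sum_zy_{j,z})$ has mean zero and variance at most $\sigma p^2$. If $a$ is not covered, it follows that
$$\Phi Q_af=\sum_j\zeta_j\,\Phi g_j=\sum_j\sum_{S\not\ni j}\zeta_j\,\Phi\big((g_j)_S\big).$$
We estimate the unconditional second moment of the right side. Terms with different sets $S\cup\{j\}$ are orthogonal, and each such set occurs $|S|+1$ times. With $\tau=(\sqrt\sigma+t)/2$, the second moment is therefore at most
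$$\sigma p^2\sum_j\sum_S(|S|+1)\sigma^{|S|}\|(g_j)_S\|^2\le M'p^2\sum_j\|g_j\|_\tau^2\le4M'p^2\sum_j\|f_j\|_\tau^2,$$
where $M'=M'(\sigma,t)$ and the last step uses Lemma 7. Splitting $f$ according to whether $j\in S$, we get
$$p\|f_j\|_\tau^2\le2p\|f\|_\tau^2+2\sum_{S\ni j}\tau^{2|S|}\|f_S\|^2.$$
The sum of the right side over $j$ is at most $2\sum_S(1+|S|)\tau^{2|S|}\|f_S\|^2=O(\|f\|_t^2)$. ∎

We may write $\Phi f=\sum_c\nu(c)f(c)$ with random scalars $\nu(c)$ of sum $1$. In this form $\Phi$ acts on vector-valued functions and commutes with linear maps of their values. Since the probability space is finite, $\sum_c|\nu(c)|\le M_1$ for some constant $M_1=M_1(n,q,s)$.

## 5. Proof of Theorem 1

Fix $t$ with $\sqrt\sigma<t<r^\eta$, and note that $r^\eta<R$. Fix also $\kappa'>\kappa$ so close to $\kappa$ that $t<r(\kappa')^{\eta(\kappa',u)}$. The letter $M$ denotes constants that depend only on $\kappa,u,\sigma$. The symbol $o(1)$ refers to $q\to\infty$ and $\gamma\to0$, with bounds that depend only on the same three numbers.

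Averaging $|\Omega_c|$ over $c$ gives
$$\Big|\,|\Omega_*|+\big(1-(1-p)^n\big)|W|-|\Omega|\,\Big|\le|Z|.\tag{6}$$
By (4), it follows that $|V|\le M|\Omega|$. Consider the random set
$$\Omega'=\Omega_*\cup\{\omega\in W:\ (\pi_j(\omega))_j\text{ is covered}\}.$$
Its expected measure is
$$\mathbb E|\Omega'|=|\Omega_*|+\big(1-(1-sp)^n\big)|W|=(1+o(1))|\Omega|+(e^{-u}-e^{-su})|W|.$$
For both values of $s$ we have $|e^{-u}-e^{-su}|\ge ue^{-\sigma u}|s-1|$, and $u|W|\ge\beta|\Omega|$. So it suffices to prove
$$\mathcal D^-(\Lambda)\ge\mathbb E|\Omega'|-o(1)|\Omega|\quad(s=\sigma),\qquad\mathcal D^+(\Lambda)\le(1+o(1))\,\mathbb E|\Omega'|\quad(s=1/\sigma)\tag{7}$$
in the respective cases.

**Sampling.** Let $s=\sigma$. We remove $Z$ from $\Omega_*$ and $W$, which changes $\mathbb E|\Omega'|$ by at most $\gamma|\Omega|$. Each $\Omega_c$ is now contained in a translate of $\Omega$. Hence $\{\sqrt{w_\lambda}e_\lambda\}$ is a frame for $L^2(\Omega_c)$ with bounds $1/\kappa$ and $1$.

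Define $J:\ell^2(\Lambda)\to L^2(V)$ by $J\xi=\sum_\lambda\xi_\lambda\sqrt{w_\lambda}e_\lambda$. This operator is bounded because the finitely many sets $\Omega_c$ cover $V$, and it satisfies the hypothesis of Lemma 8. For $x\in G$ put
$$\xi_x(c)=X(c)^{-1}J^*Q(c)e_x,\qquad f_x(c)=J\xi_x(c)-e_x\in L^2(V).$$
Since $Q(c)J$ maps onto $L^2(\Omega_c)$, the function $f_x(c)$ vanishes on $\Omega_c$. By (3), $\|J^*Qe_x\|_R\le3\|J\|\,|V|^{1/2}$, and so Lemma 8 gives $\|f_x\|_t^2\le M|\Omega|$.

On $\Omega_*$ we have $\Phi f_x=0$. At almost every $\omega\in W$ we apply Lemma 9(S) to the function $c\mapsto f_x(c)(\omega)$. Integrating in $\omega$, we obtain
$$\mathbb E\,\|J\Phi\xi_x-e_x\|^2_{L^2(\Omega')}\le Mp|\Omega|.$$
By Lemma 5, the family $(\xi_x(c))_x$ is localized for each $c$. Hence so is $(\Phi\xi_x)_x$, for each of the finitely many outcomes. After increasing $M$, the last estimate therefore remains true when $\Phi\xi_x$ is restricted to $\Lambda\cap xK$, for a compact $K$ independent of $x$. Lemma 6(S) gives the first inequality in (7).

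**Interpolation.** Let $s=1/\sigma$. Let $L$ be compact, put $m=\operatorname{card}(\Lambda\cap L)$, and set $J_0\xi=\sum_{\lambda\in\Lambda\cap L}\xi_\lambda\sqrt{w_\lambda}e_\lambda$. The quadratic form $\|J_0\xi\|^2_{L^2(Z)}$ has trace at most $\gamma m$. It is therefore bounded by $\sqrt\gamma\,\|\xi\|^2$ on a subspace $\mathcal H$ of dimension at least $(1-\sqrt\gamma)m$. For $\xi\in\mathcal H$ and every $c$,
$$(\kappa^{-1}-\sqrt\gamma)\|\xi\|^2\le\|J_0\xi\|^2_{L^2(\Omega_c)}\le(1+\sqrt\gamma)\|\xi\|^2.$$
Let $J=(1+\sqrt\gamma)^{-1/2}J_0:\mathcal H\to L^2(V)$. For small $\gamma$, every $X(c)$ has spectrum in $[1/\kappa',1]$.

Let $h\in\mathcal H$ be a unit vector, and put $f(c)=JX(c)^{-1}h$. Then $J^*Q(c)f(c)=h$ and $\|Q(c)f(c)\|^2\le\kappa'$ for every $c$. Lemma 8, applied with $\kappa'$, gives $\|f\|_t\le M$. The random function $g=\Phi Qf$ thus satisfies
$$J^*g=h,\qquad\|g\|^2\le M_1^2\kappa',\qquad\mathbb E\|g\|^2_{L^2(V\setminus\Omega')}\le Mp.$$
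The last estimate is Lemma 9(I), integrated over $W$.

Put $b=p/M_1^2$, and let $P$ be the spectral projection of $J^*1_{\Omega'}J$ for the interval $[0,b)$. Then $\|PJ^*1_{\Omega'}\|^2\le b$, and so
$$\mathbb E\|Ph\|^2\le2bM_1^2\kappa'+2\|J\|^2\,\mathbb E\|g\|^2_{L^2(V\setminus\Omega')}\le Mp.$$
Summing over an orthonormal basis of $\mathcal H$ gives $\mathbb E\operatorname{rank}P\le Mpm$. By the min–max principle, the Gram matrix in Lemma 6(I) has on average at least $(1-\sqrt\gamma-Mp)m$ eigenvalues in $[b,\infty)$. Since $b$ does not depend on $L$, that lemma gives the second inequality in (7). ∎

## 6. Mobile spectra in arbitrary LCA groups

In this section $G$ is non-compact, so that $\widehat G$ is not discrete. We first imitate the coordinate functions of $F^{\mathbb N}$.

**Lemma 10.** *There is a prime $\ell$ with the following property. Let $V\subset\widehat G$ be compact. For $j\ge1$, let $q_j$ be a power of $\ell$, let $U_j$ be a neighborhood of the identity in $\widehat G$, and let $\varepsilon_j>0$. Then there are abelian groups $F_j$ of order $q_j$, Borel maps $\pi_j:\widehat G\to F_j$ that are locally constant at almost every point of $V$, and elements $s_{j,a}\in U_j$ $(a\in F_j)$, such that for each $j$ the relations*
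$$\pi_j(s_{j,a}\omega)=\pi_j(\omega)+a,\qquad\pi_i(s_{j,a}\omega)=\pi_i(\omega)\qquad(a\in F_j,\ i\ne j)$$
*hold on $V$ outside a set of measure at most $\varepsilon_j$.*

*Proof.* We construct $\pi_j$ and $s_{j,a}$ by induction on $j$. By continuity of translation in $L^1$, we may shrink $U_j$ so that the relations with $i<j$ will fail on measure at most $\varepsilon_j/2$. It remains to arrange that the relations between $\pi_j$ and the $s_{i,a}$ with $i\le j$ fail on measure at most $2^{-j-1}\min_{i\le j}\varepsilon_i$.

Suppose first that $\widehat G$ has a compact open subgroup $K_0$ of finite exponent. Then $K_0$ is infinite and profinite, and its $\ell$-primary part is infinite for some prime $\ell$. The same is true of each open subgroup $K\subset K_0$. The dual of $K$ therefore contains $(\mathbb Z/\ell)^m$ for all $m$, so $K$ maps continuously onto each of these groups.

In this case we choose all translations in $K_0$. Those already chosen generate a finite group $\Sigma$. Take an open subgroup $K\subset U_j\cap K_0$ that meets $\Sigma$ trivially. Let $\pi_j$ be a continuous homomorphism on $K\Sigma$ that is trivial on $\Sigma$ and maps $K$ onto a group $F_j$ of order $q_j$. Extend it to the other cosets of $K\Sigma$ by translation, and choose $s_{j,a}\in K$ with $\pi_j(s_{j,a})=a$. The required relations hold everywhere.

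In the remaining case we take $\ell=2$ and $F_j=\mathbb Z/q_j$. We claim that for every $\delta>0$ there is a continuous homomorphism $y:\widehat G\to\mathbb R/\mathbb Z$ such that $y(U_j)$ is $\delta$-dense. If the identity component of $\widehat G$ is nontrivial, some $y$ maps it onto the circle. By the open mapping theorem, $y(U_j)$ contains an arc, and a multiple of $y$ will do. Otherwise $U_j$ contains a compact open subgroup. This subgroup has infinite exponent, so it has characters of arbitrarily large order, and these extend to $\widehat G$. The claim follows.

By Dirichlet's approximation theorem, a positive multiple of $y$ is within $\delta$ of $0$ at all translations already chosen. The multiplier is bounded in terms of $\delta$ and the number of these translations. Starting from a sufficiently dense image, we may thus assume that $y$ has this property too. Choose $s_{j,a}\in U_j$ with $y(s_{j,a})$ within $\delta$ of $a/q_j$, and put
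$$\pi_j(\omega)=\lfloor q_j(y(\omega)+z)\rfloor\bmod q_j.$$
The required relations hold unless $y(\omega)+z$ is within $\delta$ of $q_j^{-1}\mathbb Z$. On average over $z\in\mathbb R/\mathbb Z$, such $\omega\in V$ have measure at most $2q_j\delta|V|$. For all but countably many $z$, the map $\pi_j$ is locally constant almost everywhere on $V$. A small $\delta$ and a suitable $z$ complete the step. ∎

**Construction.** Let $W_0,W_1,\dots$ be disjoint Borel subsets of a compact set $V$. For $m\ge1$, let $0<u_m<1$ and $\delta_m>0$, and let $q^{(m)}\ge1/u_m$ be a power of $\ell$. Divide the positive integers into consecutive blocks $I_m$ of length $\lfloor u_mq^{(m)}\rfloor$. Apply Lemma 10 with $q_j=q^{(m)}$ for $j\in I_m$, and with $U_j$ so small that $\sum_{m\ge0}|sW_m\triangle W_m|\le\varepsilon_j$ for $s\in U_j$. For $c\in\prod_jF_j$ put
$$\Omega(c)=W_0\cup\bigcup_{m\ge1}\{\omega\in W_m:\ \pi_j(\omega)=c_j\text{ for some }j\in I_m\},$$
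and let $\Omega=\Omega(0)$.

If $c'$ arises from $c$ by adding $a$ to $c_j$, then $|s_{j,a}\Omega(c)\triangle\Omega(c')|\le2\varepsilon_j$. Hence each of the finitely many sets $\Omega(c)$ with $c$ supported on $I_m$ differs from a translate of $\Omega$ by measure at most $2\sum_{j\in I_m}\varepsilon_j$. If the $\varepsilon_j$ were chosen small enough, we conclude:

$(*)$ *For every $m\ge1$, the set $\Omega$ has a representation as in the Definition with $u=u_m$, $q=q^{(m)}$, $W=W_m$, $\Omega_*=\Omega\setminus W_m$, and $|Z|\le\delta_m$.*

We also need a multiplicative form of Theorem 1. Fix $\kappa_0>1$ and put $r_0=r(\kappa_0)$. For $0<\beta\le1$ let
$$b=\beta e^{-ur_0^2},\qquad b'=\frac b{b+(1-b)r_0^2},\qquad\Theta(\beta,u)=b'\,\eta(\kappa_0,u).$$
Then $\Theta>0$, and $\Theta\to1$ as $\beta\to1$ and $u\to0$.

**Lemma 11.** *Let $0<\vartheta<\Theta(\beta,u)$ and $\kappa_1\ge\kappa_0$. If $q$ is large enough and $\gamma$ is small enough in terms of these data, then every $(\beta,u,q,\gamma)$-mobile spectrum satisfies (S) and (I) of Theorem 2 for $\kappa_0\le\kappa\le\kappa_1$, with $\vartheta$ in place of $\theta(\kappa)$.*

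*Proof.* For $1\le\sigma\le r_0^2$, logarithmic differentiation shows that
$$1+b(\sigma-1)\ge\sigma^{b'},\qquad1-b(1-\sigma^{-1})\le\sigma^{-b'}.$$
Choose $\vartheta<\vartheta'<\Theta$. Since $\eta(\kappa,u)\ge\eta(\kappa_0,u)$, Theorem 1 gives the conclusion with $\vartheta'$ for any single $\kappa\ge\kappa_0$. Apply this at the points of a finite grid in $[\kappa_0,\kappa_1]$, so fine that $r(\kappa'')^{\vartheta'}\ge r(\kappa')^{\vartheta}$ for consecutive points $\kappa'<\kappa''$. This suffices, because a set of $\kappa$-sampling or $\kappa$-interpolation remains one when $\kappa$ is increased. ∎

*Proof of Theorem 2.* Choose $u_1$ so small that $\beta_1=1/(1+u_1)$ satisfies $\Theta(\beta_1,u_1)>\vartheta_1:=\theta(\kappa_0)$. Using level sets of continuous bump functions, choose compact neighborhoods $V_1\supset V_2\supset\cdots$ of the identity with null boundaries and with measures strictly decreasing to $0$. Put $W_0=\emptyset$ and $W_m=V_m\setminus V_{m+1}$. We may assume that $|V_2|\le u_1^2|W_1|/2$. For $m\ge2$ put
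$$u_m=\tfrac12,\qquad\beta_m=\frac{|W_m|}{2|V_1|},\qquad\vartheta_m=\tfrac12\Theta(\beta_m,u_m).$$
Choose $\kappa_0<\kappa_1<\cdots\to\infty$ such that $\theta(\kappa_{m-1})\le\vartheta_m$. Let $q^{(m)}$ and $\gamma_m$ be admissible in Lemma 11 for $\beta_m,u_m,\vartheta_m$ and the interval $[\kappa_0,\kappa_m]$, with $q^{(m)}$ a power of $\ell$ that satisfies (4).

Carry out the construction with $V=V_1$ and $\delta_m=\min(\gamma_m,u_1)\,u_1|W_1|/4$. By $(*)$ and (6) for $m=1$,
$$u_1|W_1|/4\le|\Omega|\le u_1(1+u_1)|W_1|.$$
Also $|\Omega|\le|V_1|$. Hence $\Omega$ is $(\beta_m,u_m,q^{(m)},\gamma_m)$-mobile for every $m$, and Lemma 11 gives (S) and (I) on each interval $[\kappa_{m-1},\kappa_m]$.

For every $m$, the boundary of $\Omega$ is contained in $V_m$ up to a null set. So $|\partial\Omega|=0$, and we may replace $\Omega$ by its closure. ∎

*Proof of Theorem 3.* By Baire's theorem, it suffices to show that for each integer $\kappa\ge2$ the inequalities hold on a set with dense interior. Compact sets $E\subset Y$ of positive measure are dense. Given such a set, choose $W_1\subset E$ of small positive measure. Put $W_0=E\setminus W_1$, $W_m=\emptyset$ for $m\ge2$, $u_1=1/2$, and $\beta=|W_1|/(4|E|)$. Let $q^{(1)}$ and $\gamma$ be admissible in Lemma 11 with $\kappa_0=\kappa_1=\kappa$, and carry out the construction with $\delta_1=\gamma|W_0|/2$.

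The resulting set $\Omega$ is within $|W_1|$ of $E$. Every $\widetilde\Omega$ close enough to $\Omega$ is $(\beta,u_1,q^{(1)},\gamma)$-mobile, as we see by adding finitely many translates of $\widetilde\Omega\triangle\Omega$ to $Z$. Lemma 11 gives the inequalities for all such $\widetilde\Omega$.

The frequencies of a Riesz basis of characters are uniformly discrete, because $x\mapsto e_x\in L^2(\Omega)$ is uniformly continuous. They would therefore satisfy $\mathcal D^-(\Lambda)>\mathcal D^+(\Lambda)$. By transitivity of $\preceq$, this gives $\alpha\mu_G\preceq\mu_G$ for some $\alpha>1$, which is impossible since abelian groups have Følner sets. ∎

## 7. Proof of Theorem 4

We first reduce the problem to matrices, as in [AAC] and [BV1]. The structure theory used in [GKS, Sections 4 and 8] provides a compact subgroup $K$ of $\widehat G$, a closed subgroup $\Xi\supset K$ with $\Xi/K$ discrete and finitely generated, and a $K$-invariant "cube" $C$ whose translates under $\Xi/K$ partition an open subgroup $H\supset\Omega$. The cube can be taken inside any prescribed neighborhood of the identity.

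Let $\Upsilon$ and $\Sigma$ be sets of representatives for $\Xi^\perp/H^\perp$ and $G/K^\perp$. The characters labelled by $\Lambda_0=\Sigma\Upsilon$ form an orthogonal basis for $L^2(C)$. By Theorem 1 with $\beta=0$, we have $\mathcal D^\pm(\Lambda_0)=|C|$.

Consider distinct cubes $\xi_1C,\dots,\xi_NC$ of the partition, and put $v(x)=(\langle\xi_j,x\rangle)_{j\le N}$ for $x\in K^\perp$. If $f$ is $K$-invariant and supported on these cubes, then
$$\langle f,e_{x\upsilon}\rangle=\int_C\big\langle(f(\xi_j\omega))_j,v(x)\big\rangle\,\overline{\langle\omega,x\upsilon\rangle}\,d\omega,\qquad\upsilon\in\Upsilon.$$
A general $f$ is an orthogonal sum of such functions multiplied by characters from $\Sigma$.

Let $x_1,\dots,x_k\in K^\perp$ be distinct modulo $\Xi^\perp$. Then $\Lambda=\bigcup_ix_i\Lambda_0$ is uniformly discrete and has density $k|C|$. Give $x_i\Lambda_0$ the weight $w_i$. By the formula above, the frame or Riesz bounds on the union of the cubes are $|C|$ times those of the vectors $\sqrt{w_i}\,v(x_i)$.

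We use this for the $N_+$ cubes that meet $\Omega$ and for the $N_-$ cubes contained in $\Omega$, with vectors $v_+$ and $v_-$. As $C$ shrinks, $N_\pm\to\infty$ and $N_\pm|C|\to|\Omega|$. Let $x$ range over extensions to $\widehat G$ of a finite group of characters of $\Xi/K$ that separates the $\xi_j$. Then $v_\pm(x)v_\pm(x)^*$ has average $I$.

**Sampling.** Theorem 3.1 of [BSS], which holds also for complex vectors (see [BV1, Section 2]), states the following. For $d>1$, a finite tight frame in $\mathbb C^N$ has a weighted subfamily of at most $\lceil dN\rceil$ vectors that is a frame with condition number at most $(\sqrt d+1)^2/(\sqrt d-1)^2$. For $d=r^2$ this number equals $\kappa$. Applying the theorem to the vectors $v_+$ proves (S).

**Interpolation.** We need a lower Riesz bound for $v_-$ and an upper bound for $v_+$. We combine the barriers of [SS] and [BSS], following P. Youssef [You]. Let $k<N_-$, and put
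$$\rho=\sqrt{N_-/k},\qquad h=\frac{\rho+1}{\rho-1},\qquad a_j=\rho k-j,\qquad b_j=h\,(N_+/\rho+j).$$
We choose points and weights inductively so that the matrices $M_j^\pm=\sum_{i\le j}w_iv_\pm(x_i)v_\pm(x_i)^*$ satisfy two conditions:

- $M_j^-$ has $j$ eigenvalues above $a_j$, and $\operatorname{tr}(a_j-M_j^-)^{-1}\ge\rho$;
- $M_j^+<b_j$, and $\operatorname{tr}(b_j-M_j^+)^{-1}\le\rho/h$.

Both hold for $j=0$. Suppose that they hold for some $j<k$.

For the lower barrier, put $A=(a_{j+1}-M_j^-)^{-1}$ and $\Delta=\operatorname{tr}A-\operatorname{tr}(a_j-M_j^-)^{-1}$. Summing over the eigenvalues $\nu$ of $M_j^-$ and using $N_--j\ge a_j$, we find
$$\Delta\ge\frac{N_--j}{a_ja_{j+1}},\qquad\operatorname{tr}A^2-\Delta=\sum_\nu\frac1{(a_{j+1}-\nu)^2(a_j-\nu)}\le\frac{N_--j}{a_{j+1}^2a_j}\le\Delta^2.$$
Since $\operatorname{tr}A\ge\rho+\Delta$, the function $L(x)=v_-^*Av_--v_-^*A^2v_-/\Delta$ has average at least $\rho-1$. Suppose that we add a point $x$ with a weight $w$ such that $0<1/w\le L(x)$. The Sherman–Morrison formula shows that the trace condition persists. Moreover, $1-wv_-^*Av_-<0$, so one more eigenvalue moves above $a_{j+1}$.

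For the upper barrier, put $B=(b_{j+1}-M_j^+)^{-1}$ and $\Delta'=\operatorname{tr}(b_j-M_j^+)^{-1}-\operatorname{tr}B\ge h\operatorname{tr}B^2$. The positive function $U(x)=v_+^*Bv_++v_+^*B^2v_+/\Delta'$ has average at most $(\rho+1)/h=\rho-1$. By the same formula, the second condition persists if $1/w\ge U(x)$. Some $x$ satisfies $U(x)\le L(x)$, and this completes the induction.

The chosen vectors are linearly independent, so the $x_i$ are distinct. We obtain a Riesz sequence in $L^2(\Omega)$ with density $k|C|$ and condition number at most $b_k/a_k\le h^2N_+/N_-$. Taking $\rho$ slightly larger than $r$ and $C$ small proves (I).

**Constant weights.** The lower barrier alone, with $w=1/(\rho-1)$, proves the restricted invertibility theorem of [SS]: for $k<d$, a Parseval frame of $m$ vectors in $\mathbb C^d$ contains $k$ vectors with lower Riesz bound $(\sqrt d-\sqrt k)^2/m$. We also use the following consequence of the Kadison–Singer theorem, proved in [NOU2]: a finite tight frame in $\mathbb C^N$ whose vectors have norm $\sqrt N$ has a subfamily with frame bounds $c_0N$ and $C_0N$, where $c_0,C_0>0$ are absolute.

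Apply the latter result to $v_+$. The subfamily has $m\le C_0N_+$ members, and the corresponding vectors $v_-$ have the same frame bounds. Passing to the canonical Parseval frames costs at most a factor $C_0/c_0$ in the condition numbers below.

For interpolation, select $\lfloor(1-\delta/2)N_-\rfloor$ members of the Parseval frame belonging to $v_-$. Their lower Riesz bound is at least an absolute multiple of $\delta^2$, and the upper bound for $v_+$ is inherited from the subfamily.

For sampling, we are done if $m\le N_++\lceil\delta N_+/2\rceil$. Otherwise, select $m-N_+-\lceil\delta N_+/2\rceil$ members of the Naimark complement of the Parseval frame belonging to $v_+$. This complement has dimension $m-N_+$, so the selected vectors have lower Riesz bound at least $\delta^2/(16C_0^2)$. Deleting these indices from the Parseval frame leaves $N_++\lceil\delta N_+/2\rceil$ vectors, with the same number as a lower frame bound. In both cases $\kappa=O(\delta^{-2})$. ∎

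## 8. Closing remarks

(**1**) If $G$ is compact, every spectrum is finite and has a basis of characters. So Theorem 2 characterizes the compact groups as the only LCA groups on which the bounds of [GKS] are attained for all compact spectra. In particular, the $p$-adic numbers and the Cantor group contain compact sets of positive measure with no Riesz basis of characters.

(**2**) Since $r^{2\theta}\ge1+4\theta/\sqrt\kappa$, Theorem 2 rules out every prescribed rate $o(\kappa^{-1/2})$ for the excess density, even with constants that depend on $\Omega$. We have not been able to decide whether one spectrum can satisfy Theorem 2 with a constant $\theta>0$ for all large $\kappa$. Our proof needs finer parts as $\kappa$ grows, and in the construction these carry less and less of the measure.

(**3**) Theorems 1–3 hold with or without weights. For constant weights, Theorem 4 shows that the order $\kappa\asymp\delta^{-2}$ is correct, but we do not know whether the exact constant $r^2$ can be approached.
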